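\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Sp}{\mathbb{S}}

\title{Diffusion on the boundary with harmonic bulk condition:\\
the ball does not maximize the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral gap of a diffusion equation on the boundary $\Gamma$ of a domain $\Omega\subset\mathbb{R}^d$, coupled with the Laplace equation in the bulk, is the first nonzero Wentzell--Laplace eigenvalue. Dambrine, Kateb and Lamboley conjectured that the ball maximizes it among smooth topological balls of given volume. This conjecture is disproved in every dimension. Let $\beta>0$ be the surface diffusion coefficient, and fix the volume to be that of the unit ball. For $d\ge3$ the eigenvalue is unbounded, and its supremum under the constraint $|\Gamma|\le P$ is asymptotic to $(\beta/4)(\log P)^2$. For $d=2$ the supremum is $\pi^2\beta/4+O(1)$. The disc is not optimal if $\beta>4/(\pi^2-4)$, while it is the only maximizer if $\beta$ is small.
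\end{abstract}

\section{Introduction}

This paper is concerned with the influence of the shape of a domain on a diffusion process which takes place on its boundary. Let $\Omega\subset\mathbb{R}^d$, $d\ge2$, be a bounded connected open set with smooth boundary $\Gamma$, and let $\beta>0$. The equation on the boundary is
\begin{equation}
 \partial_t u_\Gamma-\beta\Delta_\Gamma u_\Gamma=-\partial_{\bnu}u
 \quad\mbox{on }\Gamma\times(0,\infty),
 \label{surf}
\end{equation}
where $\Delta_\Gamma$ is the Laplace--Beltrami operator and $\bnu$ is the outward normal. The function $u$ is determined by the auxiliary bulk condition
\begin{equation}
 -\Delta u=0\quad\mbox{in }\Omega\times(0,\infty),\qquad u_{|_\Gamma}=u_\Gamma .
 \label{bulk}
\end{equation}
The mass $\int_\Gamma u_\Gamma\,d\Gamma$ is conserved, and $u_\Gamma$ tends exponentially to its mean value. The optimal rate is the first nonzero eigenvalue $\lambda_\beta(\Omega)$ of the Wentzell--Laplace problem
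\begin{equation}
 -\Delta u=0\quad\mbox{in }\Omega,\qquad
 -\beta\Delta_\Gamma u+\partial_{\bnu}u=\lambda u\quad\mbox{on }\Gamma .
 \label{eig}
\end{equation}
Dambrine, Kateb and Lamboley \cite{DKL16} proposed the following.

\paragraph{Conjecture.}
{\it Among smooth domains of given volume which are homeomorphic to a ball, the ball maximizes $\lambda_\beta$.}

\bigskip
We show that this is false in every dimension. If $d\ge3$, it fails for every $\beta>0$, and by an arbitrarily large factor. If $d=2$, it is true for small $\beta$ and false for large $\beta$. In both cases we find the asymptotically sharp bound which replaces it.

Let us review the earlier work. For $\beta=0$, \eqref{eig} is the Steklov problem, surveyed in \cite{CGGS}, and the ball is optimal by the theorems of Weinstock \cite{Wei54} and Brock \cite{Bro01}. On a fixed domain, $\lambda_\beta/\beta$ tends to the spectral gap of $-\Delta_\Gamma$ as $\beta\to\infty$. For this limit the ball is optimal when $d=2,3$, by the isoperimetric inequality and Hersch's theorem \cite{Her70}. Thus both extreme cases support the conjecture. In \cite{DKL16} it is proved that the ball is critical in all dimensions and is a local maximizer, in the sense of second order shape variations, for $d=2,3$. That paper also gives an upper bound which, at fixed volume, grows linearly with $|\Gamma|$. The strongest global result known to us is that of Bucur, Ferone, Nitsch and Trombetti \cite{BFNT21}, who proved the conjectured inequality for convex sets.

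A related problem is considered by Colli and Fukao \cite{CF20}. They study a Cahn--Hilliard equation on $\Gamma$ whose chemical potential is governed by the operator in \eqref{surf}--\eqref{bulk}. They regard the bulk as an auxiliary medium which carries no mass, and they reach this situation by giving the bulk a capacity $\varepsilon$, that is, by working with the norm
\begin{equation}
 \Bigl(\varepsilon\int_\Omega|z|^2dx+\int_\Gamma|z_\Gamma|^2d\Gamma\Bigr)^{1/2}
 \label{cap}
\end{equation}
and the corresponding mean value, and then letting $\varepsilon\searrow0$. A similar bulk capacity appears in our construction. When $\Gamma$ is folded finely through a region, the massless bulk forces nearby pieces of $\Gamma$ to carry the same value, however far apart they are along $\Gamma$. The boundary measure then acts there as a bulk capacity $\varepsilon$, and a Poincar\'e--Wirtinger inequality for the first term of \eqref{cap} becomes available. In this way the bulk supplies connections that the topology of $\Gamma$ does not have.

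For the Steklov problem, the emergence of a bulk capacity from small holes is due to Girouard, Henrot and Lagac\'e \cite{GHL21}, and thin channels were used to produce contractible competitors by Fraser and Schoen \cite{FS19}. In our construction the channel walls also conduct, and their area decreases exponentially along the channel.

In Section~2, we define the eigenvalue and state the results for $d\ge3$ (Theorem~2.1) and for $d=2$ (Theorems~2.2 and~2.3).

In Section~3, we construct domains depending on two parameters $K$ and $n$, and we prove estimates on each part of their boundary.

In Section~4, we let first $n\to\infty$ and then $K\to\infty$, and we establish the matching upper bound. The two planar theorems are proved afterwards.

The Appendix contains a smoothing lemma and a lemma on level sets in the plane.

\section{Main results}

\subsection{Definition of the eigenvalue}

Domains are always bounded, open and connected. For a Lipschitz domain $\Omega$ we put $\bV:=\{u\in H^1(\Omega):u_{|_\Gamma}\in H^1(\Gamma)\}$, and we write $u$ also for the trace. Set
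\begin{equation*}
 D(u):=\int_\Omega|\nabla u|^2dx,\quad
 G(u):=\int_\Gamma|\nabla_\Gamma u|^2d\Gamma,\quad
 {\rm Var}(u):=\min_{m\in\mathbb{R}}\int_\Gamma|u-m|^2d\Gamma .
\end{equation*}

\paragraph{Definition 2.1.}
{\it The number $\lambda_\beta(\Omega)$ is the largest $\lambda$ such that}
\begin{equation}
 \lambda\,{\rm Var}(u)\le D(u)+\beta G(u)\quad\mbox{\it for all }u\in\bV .
 \label{PW}
\end{equation}

Let $B$ be the unit ball. Separation of variables gives $\lambda_\beta(B)=1+(d-1)\beta$. We record three elementary facts. First,
\begin{equation}
 \lambda_\beta(t\Omega)=t^{-1}\lambda_{\beta/t}(\Omega)\ge\min\{t^{-1},t^{-2}\}\lambda_\beta(\Omega)
 \quad\mbox{for }t>0,
 \label{scale}
\end{equation}
so that it is no restriction to prescribe $|\Omega|=|B|$. Second, if the origin is the barycentre of $\Gamma$, summing \eqref{PW} over the coordinate functions gives
\begin{equation}
 \lambda_\beta(\Omega)\int_\Gamma|x|^2d\Gamma\le d|\Omega|+(d-1)\beta|\Gamma| .
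 \label{coord}
\end{equation}
Third, by the Cauchy--Schwarz inequality,
\begin{equation}
 {\rm Var}(u)\ge\Bigl(1-\frac{|\Gamma\cap\{u\ne0\}|}{|\Gamma|}\Bigr)\int_\Gamma u^2d\Gamma .
 \label{supp}
\end{equation}

\subsection{Main theorems}

Let $\mathcal{A}_d$ be the class of $C^\infty$ domains $\Omega\subset\mathbb{R}^d$ with $|\Omega|=|B|$ and $\overline\Omega$ homeomorphic to $\overline B$. We put
\begin{equation*}
 S_\beta:=\sup_{\Omega\in\mathcal{A}_d}\lambda_\beta(\Omega),\qquad
 S_\beta(P):=\sup\bigl\{\lambda_\beta(\Omega):\Omega\in\mathcal{A}_d,\ |\Gamma|\le P\bigr\}.
\end{equation*}
The conjecture asserts that $S_\beta=1+(d-1)\beta$.

\paragraph{Theorem 2.1.}
{\it Let $d\ge3$ and $\beta>0$. Then $S_\beta=+\infty$. More precisely,
\begin{equation}
 \lim_{P\to\infty}\frac{S_\beta(P)}{(\log P)^2}=\frac\beta4 .
 \label{main}
\end{equation}
The limit is the same if the topological condition is removed from $\mathcal{A}_d$.}

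\bigskip
In the plane the topological condition does give a finite bound, but for large $\beta$ the sharp constant is not that of the disc.

\paragraph{Theorem 2.2.}
{\it Let $d=2$ and $\beta>0$. Then
\begin{equation}
 \frac{\pi^2}{4}\beta\le S_\beta\le\frac{\pi^2}{4}\beta+\frac{\pi^3}{8}.
 \label{plane}
\end{equation}
In particular, the disc is not a maximizer if $\beta>4/(\pi^2-4)$.}

\paragraph{Theorem 2.3.}
{\it There exists $\beta_0>0$ such that $\lambda_\beta(\Omega)<1+\beta$ for every $\beta\in(0,\beta_0]$ and every $\Omega\in\mathcal{A}_2$ which is not a disc.}

\paragraph{Remark 1.}
All our counterexamples can be taken arbitrarily close to $B$ in measure. They are chosen after $\beta$ has been fixed, so there is no conflict with the known results for $\beta=0$ and $\beta=\infty$. We do not decide whether the disc is optimal for $\beta_0<\beta\le4/(\pi^2-4)$.

\section{Approximating domains and uniform estimates}

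Throughout this section $d\ge3$, $K$ is a large real number and $n$ is a large integer. The positive constants $c$ and $C$ depend only on $d$. The symbol $o(1)$ stands for a quantity, independent of the function $u$ under consideration, which tends to $0$ as $n\to\infty$ with $K$ fixed. We write $\Sp$ for the unit sphere of $\mathbb{R}^{d-1}$.

\subsection{A ball with blind channels}

Define $a$, $h$ and $w$ by
\begin{equation}
 a:=K^{-2},\qquad h:=\frac{2a}{n},\qquad n^{d-1}w^{d-2}=K^2e^K .
 \label{par}
\end{equation}
Note that $w/h=o(1)$. We call $Q:=(-a,a)^d$ the \emph{core}, and we divide it into $n^d$ cubic cells of side $h$.

Let $e_1,\dots,e_d$ be the standard basis and $e_{d+i}:=-e_i$. For $1\le i\le2d$, let $Z_i$ be the set of the $n^{d-1}$ points of $e_i^\perp$ whose $d-1$ coordinates all belong to
\begin{equation*}
 \Bigl\{-a+\Bigl(k+\frac{i}{2d+1}\Bigr)h:\ k=0,\dots,n-1\Bigr\}.
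\end{equation*}
Fix $g\in C^\infty(\mathbb{R})$ with $g(t)=1$ for $t\le1$, $1\le g(t)\le t$ for $1\le t\le2$, and $g(t)=t$ for $t\ge2$. For each $\alpha=(i,p)$ with $p\in Z_i$, consider the curve
\begin{equation*}
 \gamma_\alpha(t):=te_i+g(t/a)p,\qquad t\ge-a .
\end{equation*}
It crosses the core in a straight line, bends, and is radial for $t\ge2a$. Its speed is at most $C$, and its length inside $B$ is at most $1+Ca$.

Distinct curves are at distance at least $ch$ from each other. For equal $i$ this holds because $g\ge1$ and the speed is bounded. Let $i\ne j$. Since $d\ge3$, some coordinate direction is orthogonal to both $e_i$ and $e_j$, and inside the core the two curves differ in that coordinate by at least $h/(2d+1)$. This also separates one curve from the part of the other in $\overline Q$, as $\gamma_\alpha(t)$ is at distance $t-a$ from $\overline Q$ for $t\ge a$. Finally, for $t\ge a$ the curve $\gamma_\alpha$ lies in the pyramid $\{te_i+y:y\perp e_i,\ |y|_\infty<t\}$, at distance at least $ch$ from its boundary, and these pyramids are disjoint.

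Let $s$ be the arc length on $\gamma_\alpha$ measured from $t=-a$. The \emph{channel} $\alpha$ is the union of the closed $(d-1)$-dimensional discs normal to $\gamma_\alpha$ with radius
\begin{equation}
 w(s):=w\exp\Bigl(-\frac{K(s-2a)_+}{d-2}\Bigr).
 \label{rad}
\end{equation}
For large $n$ the channels are embedded and pairwise disjoint. We let $\Omega_{K,n}$ be $B$ minus all the channels. This is a piecewise smooth Lipschitz domain. Each channel meets $\partial B$ at one end only, and it can be removed by sliding its blind end along $\gamma_\alpha$ up to $\partial B$. Hence $\overline{\Omega}_{K,n}$ is homeomorphic to $\overline B$.

The boundary $\Gamma$ of $\Omega_{K,n}$ consists of four parts:
\begin{itemize}
 \item $\Gamma_1$, the walls of the channels in the core, where $0<s<2a$;
 \item $\Gamma_2$, the flat discs which close the channels at $s=0$;
 \item $\Gamma_3$, the remaining walls, where $2a<s<\ell_\alpha$, with $\ell_\alpha\le1+Ca$;
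 \item $\Gamma_4$, the sphere $\partial B$ without the mouths of the channels.
\end{itemize}
A parallel normal frame along $\gamma_\alpha$ gives coordinates $(s,\sigma)\in(0,\ell_\alpha)\times\Sp$ on the wall of the channel $\alpha$. We write $u_\alpha(s,\sigma)$ for $u$ in these coordinates. The curvature of $\gamma_\alpha$ is bounded independently of $n$ and $\alpha$, and $w(s),w'(s)=o(1)$. Therefore
\begin{equation}
 d\Gamma=\bigl(1+o(1)\bigr)w^{d-2}e^{-K(s-2a)_+}ds\,d\sigma,\qquad
 |\partial_su_\alpha|\le\bigl(1+o(1)\bigr)|\nabla_\Gamma u|,
 \label{metric}
\end{equation}
with no error term on $\Gamma_1$. There are $2dn^{d-1}$ channels, so \eqref{par} yields, for large $n$,
\begin{equation}
 |B\setminus\Omega_{K,n}|=o(1),\qquad|\Gamma|\le CKe^K .
 \label{size}
\end{equation}

\subsection{A priori estimates}

We fix $u\in\bV$ on $\Omega_{K,n}$ and abbreviate $D=D(u)$, $G=G(u)$.

Each cell $q$ is crossed by $2d$ channels. Let $q^*$ be obtained from $q$ by removing the closed cylinders of radius $h':=h/(6d+3)$ about their axes. These cylinders are disjoint, and $q^*$ is a copy, scaled by $h$, of a fixed Lipschitz domain. Let $\bar u$ be the step function on $Q$ whose value on $q$ is the mean of $u$ over $q^*$. Let $m$ be the mean of $\bar u$ over $Q$.

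All cells contain the same wall area. Thus, for every step function $z$ on the cells,
\begin{equation}
 \int_{\Gamma_1}z^2d\Gamma=\varepsilon\int_Qz^2dx,\qquad
 \varepsilon:=2d|\Sp|w^{d-2}h^{1-d}.
 \label{eps}
\end{equation}
The number $\varepsilon$ does not depend on $n$. The first lemma shows that it is the effective capacity of the core.

\paragraph{Lemma 3.1.}
{\it We have}
\begin{equation}
 \int_{\Gamma_1}|u-\bar u|^2d\Gamma\le o(1)D .
 \label{tie}
\end{equation}

\paragraph{Proof.}
Take a cell $q$ and cylindrical coordinates $(s,r,\sigma)$ about one of the axes which cross it. By the Cauchy--Schwarz inequality,
\begin{equation}
 |u(s,w,\sigma)-u(s,h',\sigma)|^2\le w^{3-d}\log\frac1w\int_w^{h'}|\partial_ru|^2r^{d-2}dr,
 \label{radial}
\end{equation}
because $\int_w^1r^{2-d}dr\le w^{3-d}\log(1/w)$. The trace and Poincar\'e inequalities in $q^*$ give
\begin{equation*}
 h^{d-2}\iint|u(s,h',\sigma)-\bar u|^2ds\,d\sigma\le Ch\int_{q^*}|\nabla u|^2dx .
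\end{equation*}
We integrate \eqref{radial} against $w^{d-2}ds\,d\sigma$, use $w\le h$, and sum over the axes and the cells. This gives \eqref{tie} with the constant $C(w\log(1/w)+h)$. \hfill$\Box$

\paragraph{Lemma 3.2.}
{\it We have
\begin{equation}
 \int_{\Gamma_1\cup\Gamma_2}|u-m|^2d\Gamma\le Ca^2G+o(1)(D+G),
 \label{core}
\end{equation}
and, for $s=0$ and $s=2a$,}
\begin{equation}
 J(s):=w^{d-2}\sum_\alpha\int_\Sp|u_\alpha(s,\sigma)-m|^2d\sigma\le CaG+o(1)D .
 \label{J}
\end{equation}

\paragraph{Proof.}
Let $A_j$ be the averaging operator in the variable $x_j$ on $L^2(Q)$. The $A_j$ are commuting orthogonal projections, and $A_1\cdots A_d\bar u=m$. Hence we have the usual tensorization inequality
\begin{equation}
 \varepsilon\int_Q|\bar u-m|^2dx\le\sum_{j=1}^d\varepsilon\int_Q|\bar u-A_j\bar u|^2dx .
 \label{tens}
\end{equation}
A row $R$ of cells parallel to $e_j$ is traversed by exactly one channel $(j,p)$. Let $W\subset\Gamma_1$ be its wall in the core, and let $b$ be the mean of $u$ on $W$. The set $W$ is a connected cylinder of length $2a$ and radius $w\le a$, so that $\int_W|u-b|^2\le Ca^2\int_W|\nabla_\Gamma u|^2$. On $R$, the function $A_j\bar u$ is the mean of $\bar u$ over $R$. Consequently
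\begin{align*}
 \varepsilon\int_R|\bar u-A_j\bar u|^2dx
 &\le\varepsilon\int_R|\bar u-b|^2dx=2d\int_W|\bar u-b|^2d\Gamma\\
 &\le C\int_W|\bar u-u|^2d\Gamma+Ca^2\int_W|\nabla_\Gamma u|^2d\Gamma .
\end{align*}
We sum over the rows and over $j$. By \eqref{eps}, \eqref{tie} and \eqref{tens},
\begin{equation*}
 \int_{\Gamma_1}|u-m|^2d\Gamma\le Ca^2G+o(1)D .
\end{equation*}
The trace inequality on $(0,2a)$ gives $J(s)\le Ca^{-1}\int_{\Gamma_1}|u-m|^2+CaG$, which proves \eqref{J}. Finally, the Poincar\'e inequality with boundary term on a disc of radius $w$ yields
\begin{equation*}
 \int_{\Gamma_2}|u-m|^2d\Gamma\le CwJ(0)+Cw^2G\le o(1)(D+G),
\end{equation*}
and \eqref{core} follows. \hfill$\Box$

\bigskip
By \eqref{J}, all the channels leave the core with almost the same value $m$. The bulk is not needed in the remaining estimates.

\paragraph{Lemma 3.3.}
{\it We have}
\begin{gather}
 \int_{\Gamma_3}|u-m|^2d\Gamma\le\frac4{K^2}\bigl(1+CK^{-1/2}\bigr)G+o(1)(D+G),
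 \label{walls}\\
 n^{1-d}\sum_\alpha\int_\Sp|u_\alpha(\ell_\alpha,\sigma)-m|^2d\sigma\le CK^{-3}G+o(1)D .
 \label{mouth}
\end{gather}

\paragraph{Proof.}
Let $z\in H^1(0,L)$ with $z(0)=0$, and let $\|\cdot\|$ be the norm of $L^2((0,L);e^{-Kt}dt)$. Integrating the derivative of $z^2e^{-Kt}$ we obtain
$K\|z\|^2+z(L)^2e^{-KL}\le2\|z\|\,\|z'\|$. Hence
\begin{equation}
 \|z\|\le\frac2K\|z'\|,\qquad z(L)^2\le\frac{e^{KL}}{K}\|z'\|^2 .
 \label{hardy}
\end{equation}
We apply this to $z(t)=u_\alpha(2a+t,\sigma)-u_\alpha(2a,\sigma)$ with $L=\ell_\alpha-2a$, integrate against $w^{d-2}d\sigma$, and sum over $\alpha$. By \eqref{metric} and the triangle inequality,
\begin{equation*}
 \Bigl(\int_{\Gamma_3}|u-m|^2d\Gamma\Bigr)^{1/2}
 \le\bigl(1+o(1)\bigr)\Bigl(\frac2KG^{1/2}+\Bigl(\frac{J(2a)}K\Bigr)^{1/2}\Bigr).
\end{equation*}
Since $J(2a)/K\le CK^{-3}G+o(1)D$, this gives \eqref{walls}. Next, $e^{KL}\le Ce^K$ because $Ka\le1$. The second inequality in \eqref{hardy} therefore gives
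\begin{equation*}
 w^{d-2}\sum_\alpha\int_\Sp|u_\alpha(\ell_\alpha,\sigma)-m|^2d\sigma\le2J(2a)+CK^{-1}e^KG .
\end{equation*}
Division by $n^{d-1}w^{d-2}=K^2e^K$ leads to \eqref{mouth}. \hfill$\Box$

\paragraph{Lemma 3.4.}
{\it We have}
\begin{equation}
 \int_{\Gamma_4}|u-m|^2d\Gamma\le CK^{-3}G+o(1)(D+G).
 \label{sphere}
\end{equation}

\paragraph{Proof.}
The mouth of the channel $\alpha=(i,p)$ is a geodesic disc in $\partial B$. Its centre is the radial projection of the point $e_i+p/a\in\partial(-1,1)^d$, and its radius $w_\alpha$ is comparable to $w$ for fixed $K$. The centres are $(3c/n)$-separated and $(C/n)$-dense. Let $U_\alpha\subset\Gamma_4$ be the annulus $\{w_\alpha<r<c/n\}$, where $r$ is the geodesic distance from the centre. These annuli are disjoint. Put $v:=u-m$. Radial integration as in \eqref{radial} gives
\begin{equation*}
 \int_{U_\alpha}v^2d\Gamma\le Cn^{1-d}\int_\Sp|u_\alpha(\ell_\alpha,\sigma)-m|^2d\sigma
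 +Cn^{1-d}w_\alpha^{3-d}\log\frac1{w_\alpha}\int_{U_\alpha}|\nabla_\Gamma u|^2d\Gamma .
\end{equation*}
The last coefficient is $o(1)$, since $n^{1-d}w^{3-d}=wK^{-2}e^{-K}$. By \eqref{mouth}, the sum $\sum_\alpha\int_{U_\alpha}v^2$ is bounded by the right hand side of \eqref{sphere}.

Let $U_\alpha':=\{c/(2n)<r<c/n\}$. We redefine $v$ on each disc $\{r<c/(2n)\}$ by extension from $U'_\alpha$. Extending $v$ minus its mean and using scaling, we obtain $\tilde v\in H^1(\partial B)$ with $\int_{\partial B}|\nabla_\Gamma\tilde v|^2\le CG$. The discs $\{r<C/n\}$ cover $\partial B$ with bounded overlap, and $U'_\alpha$ fills a fixed fraction of the corresponding disc. The Poincar\'e inequality on these discs gives
\begin{equation*}
 \int_{\partial B}\tilde v^2\le C\sum_\alpha\int_{U'_\alpha}v^2d\Gamma+Cn^{-2}G .
\end{equation*}
As $v=\tilde v$ on $\Gamma_4\setminus\bigcup_\alpha U_\alpha$, the lemma is proved. \hfill$\Box$

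\section{Proof of the main theorems}

\subsection{Passage to the limit as $n\to\infty$}

Adding \eqref{core}, \eqref{walls} and \eqref{sphere}, we find
\begin{equation*}
 {\rm Var}(u)\le\frac4{K^2}\bigl(1+CK^{-1/2}\bigr)G(u)+o(1)\bigl(D(u)+G(u)\bigr)
 \quad\mbox{for all }u\in\bV .
\end{equation*}
Hence, for each fixed $\beta>0$,
\begin{equation*}
 \liminf_{n\to\infty}\lambda_\beta(\Omega_{K,n})\ge\frac{\beta K^2}{4(1+CK^{-1/2})}.
\end{equation*}
We smooth $\Omega_{K,n}$ by Lemma~A and dilate the result so that its volume is $|B|$. By \eqref{size}, the dilation factor is as close to $1$ as we wish. In view of \eqref{scale}, there is a constant $C_1=C_1(d)$ such that
\begin{equation}
 S_\beta(C_1Ke^K)\ge\frac{\beta K^2}{4(1+CK^{-1/2})}
 \quad\mbox{for all large }K .
 \label{lower}
\end{equation}

\subsection{Proof of Theorem 2.1}

The converse estimate rests on the principle that a spectral gap forces exponential concentration (see \cite{GM83}).

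\paragraph{Lemma 4.1.}
{\it There exist positive constants $c_1$, $C_2$ and $\lambda_0$, depending only on $d$ and $\beta$, with the following property. If $\Omega$ is any smooth domain with $|\Omega|=|B|$ and $\lambda:=\lambda_\beta(\Omega)\ge\lambda_0$, then}
\begin{equation}
 |\Gamma|\ge c_1\lambda^{-1/4}\exp\Bigl(2\sqrt{\lambda/\beta}\,\bigl(1-C_2\lambda^{-1/4}\bigr)\Bigr).
 \label{upper}
\end{equation}

\paragraph{Proof.}
In this proof the constants may depend on $\beta$. Place the origin at the barycentre of $\Gamma$, and put $r:=|x|$, $\delta:=\lambda^{-1/4}$, $R:=1-\delta$.

The radial projection of $\{r\ge R\}$ onto $\{r=R\}$ is $1$-Lipschitz, and the image of $\Gamma\cap\{r\ge R\}$ contains $\Omega\cap\{r=R\}$. So the set $\Omega\cap\{r>R\}$ has perimeter at most $2|\Gamma\cap\{r\ge R\}|$. Its volume is at least $\delta|B|$, and the isoperimetric inequality gives
\begin{equation}
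 |\Gamma\cap\{r\ge R\}|\ge c\delta .
 \label{far}
\end{equation}

Since $|\Gamma|\ge d|B|$, \eqref{coord} implies $|\Gamma\cap\{r>\delta\}|\le C\delta^2|\Gamma|$. By \eqref{PW} and \eqref{supp}, every $u\in\bV$ which vanishes for $r\le\delta$ satisfies
\begin{equation*}
 \lambda'\int_\Gamma u^2d\Gamma\le D(u)+\beta G(u),\qquad\lambda':=(1-C\delta^2)\lambda .
\end{equation*}
Let $\kappa:=\sqrt{\lambda'/\beta}$, which is comparable to $\delta^{-2}$, and choose
\begin{equation*}
 u:=\min\{1,(r/\delta-1)_+\}\,e^{\kappa\min\{r,R\}} .
\end{equation*}
For large $\lambda$ we have $|\nabla u|\le2\kappa e^{\kappa r}$ if $r<R$, and $u$ is constant for $r\ge R$. Thus $D(u)\le C\kappa e^{2\kappa R}$. For $2\delta<r<R$ we have $\beta|\nabla_\Gamma u|^2\le\lambda'u^2$, so this part of $\Gamma$ can be dropped from both sides. We are left with
\begin{equation*}
 \lambda'e^{2\kappa R}|\Gamma\cap\{r\ge R\}|\le C\kappa e^{2\kappa R}+4\lambda'e^{4\kappa\delta}|\Gamma| .
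\end{equation*}
As $\kappa/\lambda'\le C\delta^2$, \eqref{far} allows us to absorb the first term on the right. Therefore $|\Gamma|\ge c\delta e^{2\kappa(1-3\delta)}$, which implies \eqref{upper}. \hfill$\Box$

\paragraph{Proof of Theorem 2.1.}
For large $P$ take $K:=\log P-2\log\log P$. Then $C_1Ke^K\le P$, and \eqref{lower} shows that the lower limit in \eqref{main} is at least $\beta/4$. On the other hand, let $\eta>0$. By Lemma~4.1, if $P$ is large, every smooth domain with $|\Omega|=|B|$ and $|\Gamma|\le P$ satisfies $\lambda_\beta(\Omega)\le(1+\eta)(\beta/4)(\log P)^2$, whatever its topology. This proves both assertions. \hfill$\Box$

\subsection{Proof of Theorem 2.2}

For the lower bound we let the bulk tie together $N$ points of the curve $\Gamma$. The curve then behaves like a flower graph with $N$ loops; such graphs are known to have large spectral gaps \cite{KKMM16}.

\paragraph{Lemma 4.2.}
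{\it If $d=2$, then $S_\beta\ge\pi^2\beta/4$.}

\paragraph{Proof.}
Identify $\mathbb{R}^2$ with $\mathbb{C}$. Fix $N\ge4$, put $\theta:=2\pi/N$, and for small $h>0$ set
\begin{equation*}
 X_j:=he^{ij\theta},\qquad Y_j:=e^{i(j\theta+h)},\qquad Y_j':=e^{i((j+1)\theta-h)} .
\end{equation*}
Let $\Omega$ be the star-shaped polygon with consecutive vertices $X_0,Y_0,Y'_0,X_1,Y_1,\dots$ As $h\to0$, its area tends to $(N/2)\sin\theta$. For small $h$, each of the $N$ boundary arcs $X_jY_jY_j'X_{j+1}$ has length at most $2+\theta$, and the trapezoid with these four vertices lies in $\overline\Omega$ and has height at least $1/2$.

Let $u\in\bV$ and define
\begin{equation*}
 v(s):=u\bigl((1-s)X_j+sY_j\bigr)-u\bigl((1-s)X_{j+1}+sY'_j\bigr),\qquad 0\le s\le1 .
\end{equation*}
The two points in this formula are joined by a segment parallel to the bases of the trapezoid, of length at most $\theta(h+s)$. Hence
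\begin{equation*}
 \int_0^1\frac{v(s)^2}{h+s}\,ds\le2\theta D(u),\qquad\int_0^1v'(s)^2ds\le CG(u).
\end{equation*}
We divide the inequality $v(0)^2\le2v(s)^2+2s\int_0^1v'^2$ by $h+s$ and integrate. The result is
\begin{equation}
 |u(X_j)-u(X_{j+1})|^2\le\frac{C}{\log(1/h)}\bigl(D(u)+G(u)\bigr).
 \label{hub}
\end{equation}
Let $l$ be the function on $\Gamma$ which agrees with $u$ at the points $X_j$ and is affine in the arc length between them. Wirtinger's inequality on each arc, together with $G(u-l)\le G(u)$, bounds $u-l$. The function $l-u(X_0)$ is bounded by means of \eqref{hub}. Thus
\begin{equation*}
 {\rm Var}(u)^{1/2}\le\frac{2+\theta}{\pi}G(u)^{1/2}
 +C_N\Bigl(\frac{D(u)+G(u)}{\log(1/h)}\Bigr)^{1/2},
\end{equation*}
and $\liminf_{h\to0}\lambda_\beta(\Omega)\ge\pi^2\beta/(2+\theta)^2$. We apply Lemma~A and \eqref{scale}, and let $N\to\infty$. Since $(N/2)\sin\theta\to\pi$, the lemma follows. \hfill$\Box$

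\bigskip
The next lemma adapts the diameter bound for metric trees \cite{Roh17}. We use the tree $\mathcal{T}$, the map $\Pi$ and the weight $\omega$ of Lemma~B.

\paragraph{Lemma 4.3.}
{\it Let $\Omega\in\mathcal{A}_2$, and let $f$ be as in Lemma~{\rm B}. For every simple path $I\subset\mathcal{T}$ of length $\ell$,}
\begin{equation}
 \lambda_\beta(\Omega)\le\frac{\pi^2\beta}{\ell^2}+\frac{\pi^2}{\ell^3}\int_I\omega .
 \label{path}
\end{equation}

\paragraph{Proof.}
Identify $I$ with $[0,\ell]$ and put $\varphi(t):=\cos(\pi t/\ell)$. Since $\mathcal{T}$ is a tree, $\varphi$ has a continuous extension which is constant on each component of $\mathcal{T}\setminus I$. For $u:=\varphi\circ\Pi$, \eqref{tree} gives $D(u)\le\pi^2\ell^{-2}\int_I\omega$, $G(u)\le\pi^2/\ell$ and ${\rm Var}(u)\ge\ell$. \hfill$\Box$

\paragraph{Proof of Theorem 2.2.}
Let $\Omega\in\mathcal{A}_2$ and $\ell<2$. By the isodiametric inequality, the diameter of $\Omega$ is at least $2$. By Sard's theorem we can choose a unit vector $e$ such that $f(x):=x\cdot e$ is a Morse function on $\Gamma$ and has oscillation greater than $\ell$ on $\Omega$. Then $\mathcal{T}$ contains a path of length $\ell$. We use $\int_{\mathcal T}\omega=\pi$ in \eqref{path} and let $\ell\to2$. This gives the upper bound in \eqref{plane}, and Lemma~4.2 gives the lower bound. Finally, $\pi^2\beta/4>1+\beta$ exactly when $\beta>4/(\pi^2-4)$. \hfill$\Box$

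\subsection{Proof of Theorem 2.3}

We first show that a competitor must have most of its boundary near one point. The argument refines the weighted isoperimetric inequality of \cite{BBMP99}, which underlies the results of \cite{Bro01,DKL16}.

\paragraph{Lemma 4.4.}
{\it Let $0<\beta\le1/12$. Suppose that $\Omega\in\mathcal{A}_2$ is not a disc, that $\Gamma$ has barycentre $0$, and that $\lambda_\beta(\Omega)\ge1+\beta$. Then $\Gamma$ meets $\{|x|<\sqrt\beta\}$, and}
\begin{equation}
 \int_\Gamma|x|^2d\Gamma\le400\beta|\Gamma| .
 \label{conc}
\end{equation}

\paragraph{Proof.}
Put $r:=|x|$, $b:=\beta/(1+\beta)$, $\rho:=(r^2-b)_+$ and $\nu_r:=\bnu\cdot x/r$. From \eqref{coord} we have
\begin{equation}
 \int_\Gamma(r^2-b)\,d\Gamma\le2\pi(1-b).
 \label{w1}
\end{equation}
The divergence of the Lipschitz field $\rho x/r$ is $0$ for $r<\sqrt b$ and $3r-b/r$ for $r>\sqrt b$. It is nondecreasing in $r$, and strictly increasing near $r=1$. Since $|\Omega|=|B|$ and $\Omega\ne B$, its integral over $\Omega$ exceeds its integral over $B$. In other words, $\int_\Gamma\rho\,\nu_r\,d\Gamma>2\pi(1-b)$. Comparing with \eqref{w1}, we get
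\begin{equation}
 0\le\int_\Gamma\rho(1-\nu_r)\,d\Gamma<\int_\Gamma(b-r^2)_+\,d\Gamma\le b|\Gamma| .
 \label{w2}
\end{equation}
In particular, $\Gamma$ meets $\{r<\sqrt b\}$.

The closed curve $\Gamma$ also meets $\{r\ge1\}$. If $r'$ denotes the derivative of $r$ with respect to arc length, then
\begin{equation*}
 \int_\Gamma\rho|r'|\,d\Gamma\ge2\int_{\sqrt b}^1(t^2-b)\,dt\ge2\Bigl(\frac13-b\Bigr)\ge\frac12 .
\end{equation*}
Moreover, $r'^2=1-\nu_r^2\le2(1-\nu_r)$, and $\int_\Gamma\rho\le\int_\Gamma r^2\le2\pi+b|\Gamma|$ by \eqref{w1}. The Cauchy--Schwarz inequality and \eqref{w2} now give $1/4\le2b|\Gamma|(2\pi+b|\Gamma|)$, whence $b|\Gamma|\ge1/60$. Therefore $\int_\Gamma r^2\le(120\pi+1)b|\Gamma|$, and \eqref{conc} follows. \hfill$\Box$

\paragraph{Proof of Theorem 2.3.}
Fix $\ell\in(0,1/8)$ with $2\pi/\log(1/(4\ell))\le1/16$. Let $\beta\le\ell^2/3200$, and suppose that $\Omega\in\mathcal{A}_2$ is not a disc and satisfies $\lambda_\beta(\Omega)\ge1+\beta$. After a translation Lemma~4.4 applies. Hence there is an open set of points $p\notin\overline\Omega$ with $|p|<\sqrt\beta$. By Sard's theorem we can choose one for which $f(x):=|x-p|$ is a Morse function on $\Gamma$. By \eqref{conc},
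\begin{equation}
 |\Gamma\cap\{f>\ell\}|\le|\Gamma\cap\{|x|>\ell/2\}|\le\frac{|\Gamma|}2 .
 \label{half}
\end{equation}
Since $|\Omega|=\pi$, we have $\max_\Gamma f\ge1$, and so
\begin{equation}
 |\Gamma\cap\{f\ge3/4\}|\ge\frac12 .
 \label{out}
\end{equation}

Let $\mathcal{T}$ be the tree associated with $f$. As $\pi^2\beta/\ell^2\le1/2$, Lemma~4.3 shows that $\int_I\omega\ge\ell^3/(2\pi^2)$ for every path $I$ of length $\ell$. So there are at most $M:=2\pi^3/\ell^3$ non-overlapping such paths.

We build a subtree as follows, starting from a single point. As long as some point of $\mathcal{T}$ is at distance greater than $\ell$ from the current subtree, we add the first portion of length $\ell$ of the path from the subtree to that point. The process stops after at most $M$ steps. It produces a closed subtree $\mathcal{T}_0$ of total length at most $M\ell$, and every point of $\mathcal{T}$ is within distance $\ell$ of $\mathcal{T}_0$.

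Let $\Pi_0$ be $\Pi$ followed by the nearest point retraction onto $\mathcal{T}_0$. We regard $f$ as a $1$-Lipschitz function on $\mathcal{T}$ and put $\tilde f:=f\circ\Pi_0$, so that $|\tilde f-f|\le\ell$ on $\overline\Omega$. Define $u:=\psi(\tilde f)$, where
\begin{equation*}
 \psi(t):=\min\Bigl\{1,\frac{(\log(t/(2\ell)))_+}{\log(1/(4\ell))}\Bigr\}.
\end{equation*}
On $\Pi^{-1}(\mathcal{T}_0)$ we have $u=\psi(f)$, and elsewhere $u$ is locally constant. Polar coordinates about $p$ and \eqref{tree} give
\begin{equation*}
 D(u)\le\frac{2\pi}{\log(1/(4\ell))}\le\frac1{16},\qquad
 G(u)\le2M\ell\sup|\psi'|^2=:C_\ell .
\end{equation*}
Furthermore, $u=0$ where $f\le\ell$, and $u=1$ where $f\ge3/4$. By \eqref{supp}, \eqref{half} and \eqref{out}, ${\rm Var}(u)\ge1/4$. Therefore $\lambda_\beta(\Omega)\le1/4+4\beta C_\ell$. This contradicts $\lambda_\beta(\Omega)\ge1+\beta$ if
$\beta\le\beta_0:=\min\{\ell^2/3200,1/(8C_\ell)\}$. \hfill$\Box$

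\section*{Appendix}
\renewcommand{\theequation}{a.\arabic{equation}}
\setcounter{equation}{0}

Both lemmas below are of a standard nature, and we prove them in the form used above.

\paragraph{Lemma A.}
{\it Let $\beta>0$, and let $\Omega$ be a Lipschitz domain whose boundary is smooth outside a closed set of zero surface measure. Then there exist $C^\infty$ domains $\Omega_k$, with boundaries $\Gamma^k$, such that $\overline\Omega_k$ is homeomorphic to $\overline\Omega$ and}
\begin{equation*}
 |\Omega_k\triangle\Omega|\to0,\qquad|\Gamma^k|\to|\Gamma|,\qquad
 \liminf_{k\to\infty}\lambda_\beta(\Omega_k)\ge\lambda_\beta(\Omega).
\end{equation*}

\paragraph{Proof.}
Let $F$ be the signed distance from $\Gamma$, negative in $\Omega$. Let $F_k$ be its mollifications, and put $\Omega_k:=\{F_k<0\}$. Cover $\Gamma$ by finitely many cylinders in which $\Omega=\{y<\phi(x')\}$ with $\phi$ Lipschitz. Near $\Gamma$ we have $\partial_yF\ge c>0$ a.e., and the same holds for $F_k$ when $k$ is large. Thus $\Omega_k$ is smooth, and in slightly smaller cylinders it is given by $\{y<\phi_k(x')\}$. The $\phi_k$ are uniformly Lipschitz and converge uniformly to $\phi$. Since $F$ is smooth near the smooth points of $\Gamma$, also $\nabla\phi_k\to\nabla\phi$ a.e. This gives the convergence of the volumes and the areas.

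Gluing the fields $\partial_y$ by a partition of unity, we obtain a smooth field along which $F$ and $F_k$ increase at a uniform rate near $\Gamma$. Each of its orbits in a collar of $\Gamma$ meets both $\Gamma$ and $\Gamma^k$ exactly once. Sliding along these orbits gives the homeomorphism.

Let $u_k$ be eigenfunctions for $\lambda_\beta(\Omega_k)$, with mean $0$ and norm $1$ in $L^2(\Gamma^k)$. We may assume that the eigenvalues converge to their lower limit and that it is finite. In each cylinder the functions $u_k(x',y+\phi_k(x')-\phi(x'))$ are bounded in $H^1$, and so are their traces. Along a subsequence, $u_k\to u$ weakly in $H^1_{\rm loc}(\Omega)$ and the shifted functions converge weakly to $u$ in $H^1$. Their traces converge to the trace of $u$, weakly in $H^1$ and strongly in $L^2$. The metric coefficients of $\Gamma^k$ converge boundedly a.e.\ to those of $\Gamma$. Hence $u\in\bV$ has mean $0$ and norm $1$ in $L^2(\Gamma)$, and weak lower semicontinuity gives $D(u)+\beta G(u)\le\liminf\lambda_\beta(\Omega_k)$. \hfill$\Box$

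\paragraph{Lemma B.}
{\it Let $\Omega\in\mathcal{A}_2$. Let $f$ be smooth near $\overline\Omega$ with $|\nabla f|=1$, and let $f_{|_\Gamma}$ be a Morse function. Denote by $\Pi:\overline\Omega\to\mathcal{T}$ the quotient map which collapses each connected component of each level set of $f$ to a point. Then $\mathcal{T}$, with the length element $|df|$, is a finite metric tree. There is a function $\omega\ge0$ on $\mathcal{T}$ with $\int_{\mathcal{T}}\omega=\pi$ such that, for every Lipschitz function $\varphi$ on $\mathcal{T}$, the function $u:=\varphi\circ\Pi$ belongs to $\bV$ and}
\begin{equation}
 D(u)=\int_{\mathcal{T}}\omega\,\varphi'^2,\qquad
 G(u)\le2\int_{\mathcal{T}}\varphi'^2,\qquad
 {\rm Var}(u)\ge2\min_{m\in\mathbb{R}}\int_{\mathcal{T}}|\varphi-m|^2 .
 \label{tree}
\end{equation}

\paragraph{Proof.}
No level set of $f$ in $\overline\Omega$ contains a closed curve, since such a curve would enclose a critical point of $f$. If $t$ is not one of the finitely many critical values of $f_{|_\Gamma}$, the set $\overline\Omega\cap\{f=t\}$ is therefore a finite union of crosscuts, each meeting $\Gamma$ transversally at its two ends. Between consecutive critical values these crosscuts sweep out finitely many strips. The strips are the edges of $\mathcal{T}$, which is the Reeb graph of $f$, and the components of the critical levels are its vertices. Every crosscut disconnects $\overline\Omega$, so $\mathcal{T}$ is a tree.

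Let $\omega$ be the length of the crosscut. The function $u$ is continuous and has bounded gradient in each strip, hence $u\in\bV$. The coarea formula gives $\int_{\mathcal{T}}\omega=|\Omega|$ and the expression for $D(u)$. Each edge of $\mathcal{T}$ is covered by exactly two arcs of $\Gamma$, on which $f$ is monotone with $|\nabla_\Gamma f|\le1$. Taking $f$ as the variable of integration on these arcs gives the two inequalities in \eqref{tree}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BBMP99}
M.~F. Betta, F.~Brock, A.~Mercaldo and M.~R. Posteraro,
A weighted isoperimetric inequality and applications to symmetrization,
J. Inequal. Appl. {\bf 4} (1999), 215--240.

\bibitem{Bro01}
F.~Brock,
An isoperimetric inequality for eigenvalues of the Stekloff problem,
Z. Angew. Math. Mech. {\bf 81} (2001), 69--71.

\bibitem{BFNT21}
D.~Bucur, V.~Ferone, C.~Nitsch and C.~Trombetti,
Weinstock inequality in higher dimensions,
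J. Differential Geom. {\bf 118} (2021), 1--21.

\bibitem{CGGS}
B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher,
Some recent developments on the Steklov eigenvalue problem,
arXiv:2212.12528.

\bibitem{CF20}
P.~Colli and T.~Fukao,
Cahn--Hilliard equation on the boundary with bulk condition of Allen--Cahn type,
Adv. Nonlinear Anal. {\bf 9} (2020), 16--38.

\bibitem{DKL16}
M.~Dambrine, D.~Kateb and J.~Lamboley,
An extremal eigenvalue problem for the Wentzell--Laplace operator,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 409--450.

\bibitem{FS19}
A.~Fraser and R.~Schoen,
Shape optimization for the Steklov problem in higher dimensions,
Adv. Math. {\bf 348} (2019), 146--162.

\bibitem{GHL21}
A.~Girouard, A.~Henrot and J.~Lagac\'e,
From Steklov to Neumann via homogenisation,
Arch. Ration. Mech. Anal. {\bf 239} (2021), 981--1023.

\bibitem{GM83}
M.~Gromov and V.~D. Milman,
A topological application of the isoperimetric inequality,
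Amer. J. Math. {\bf 105} (1983), 843--854.

\bibitem{Her70}
J.~Hersch,
Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes,
C. R. Acad. Sci. Paris S\'er. A-B {\bf 270} (1970), A1645--A1648.

\bibitem{KKMM16}
J.~B. Kennedy, P.~Kurasov, G.~Malenov\'a and D.~Mugnolo,
On the spectral gap of a quantum graph,
Ann. Henri Poincar\'e {\bf 17} (2016), 2439--2473.

\bibitem{Roh17}
J.~Rohleder,
Eigenvalue estimates for the Laplacian on a metric tree,
Proc. Amer. Math. Soc. {\bf 145} (2017), 2119--2129.

\bibitem{Wei54}
R.~Weinstock,
Inequalities for a classical eigenvalue problem,
J. Rational Mech. Anal. {\bf 3} (1954), 745--753.

\end{thebibliography}

\end{document}
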